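\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{natbib}

\begin{document}

\title{Exact Statistics of Level Repulsion in the Localized Regime: from Pairs to Arbitrary Groups of Coupled Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the joint statistics of the frequencies and widths of quasimodes in an open 1D random medium. For a solvable chain of random scatterers closed at one end, the distribution of all modes is obtained at any length and scattering strength. In a long sample every correlation function is the determinant of an explicit kernel, and a sample open at both ends carries two independent sets of such modes. For weak scattering the kernel is universal. It yields the law of level repulsion, the distribution of the parameters of the coupled-resonator model, and the densities of crossings and anti-crossings.
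\end{abstract}

\maketitle

Anderson localized states of an open sample leak through its boundaries and become quasimodes with complex frequencies $\omega_j-i\gamma_j$. States which are close in frequency hybridize into pairs and longer necklaces \cite{Mott,Pendry}. Bliokh \textit{et al.} \cite{Bliokh} observed the resulting level repulsion in a random waveguide and explained it by a chain of coupled resonators. They estimated the parameters of the chain from the exponential tails of the modes, solved it for two resonators with equal Q-factors, and concluded that coupling and loss govern the statistics of spacings and widths. Individual modes have since been tuned to hybridization and coalescence in 2D models \cite{Labonte}, but the statistics are only partly known. Two-level correlations have been calculated for closed 1D systems \cite{Gorkov}. For open systems, Poisson statistics have been proved on the scale of the mean spacing, which far exceeds the typical width \cite{Poisson}. The mean density of modes \cite{Kunz} was recently found in closed form for a semi-infinite sample \cite{FM} and extended to finite lengths \cite{Fyodorov}. Repulsion, however, involves two or more modes. Their joint distribution is known for chaotic cavities \cite{Chaotic} and for chains whose disorder is graded so as to reproduce random-matrix ensembles \cite{KK}. To our knowledge, it has not been found for a statistically homogeneous medium with localized states.

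In this Letter, we calculate the correlation functions of any number of quasimodes in such a medium, starting from the transfer matrix. No restriction is placed on the widths of the modes or on their overlap. The density of Ref.~\cite{FM} is the first of these functions, and the second is the law of level repulsion. The statistics implied by the resonator model of Ref.~\cite{Bliokh} emerge as the limit of narrow modes, with an explicit bound on the error.

The sample is a single-mode waveguide in which lossless scatterers $k=0,\dots,N$ bound $N$ cells of length $\ell$. The frequency $\omega$ is counted from the center of a band where dispersion is negligible. A round trip through a cell multiplies the wave by $z=e^{i\omega\tau_0}$, where $\tau_0=2\ell/v_g$ and $v_g$ is the group velocity. Up to a scalar factor, the transfer matrix is
\begin{gather}
\hat M=\hat S_N\hat Z\hat S_{N-1}\hat Z\cdots\hat Z\hat S_0, \label{M}\\
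\hat S_k=\begin{pmatrix}1&a_k\\ \bar a_k&1\end{pmatrix},\qquad
\hat Z=\begin{pmatrix}z&0\\0&1\end{pmatrix}. \notag
\end{gather}
The bar denotes complex conjugation. The reflection amplitudes $a_k$ include the propagation phases at the central frequency. As in the random-phase model \cite{ATAF}, they are independent and have uniform phases. We take their density in the unit disk to be
\begin{equation}
p(a_k)=\frac{\kappa}{\pi}\,T_k^{\kappa-1},\qquad T_k=1-|a_k|^2, \label{p}
\end{equation}
with arbitrary $\kappa>0$. For weak scattering this particular choice will prove to be immaterial. An air gap with negligible delay multiplies all $a_k$ on one side of it by a common phase factor, and so leaves the ensemble unchanged.

The reflection amplitudes from the right and left are $r=M_{12}/M_{22}$ and $r'=-M_{21}/M_{22}$, and the transmittance is $T=\prod_kT_k/|M_{22}|^2$. The polynomial $M_{22}$ has no zeros in $|z|\le1$ and $M_{22}(0)=1$, so $\ln|M_{22}|$ averages to zero over real frequencies. Hence $\langle\ln T\rangle=-(N+1)/\kappa$. The localization length, defined by $\langle\ln T\rangle\simeq-2L/l_{loc}$ with $L=N\ell$, and the time of flight through it are
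\begin{equation}
l_{loc}=2\kappa\ell,\qquad \tau=l_{loc}/v_g=\kappa\tau_0 .
\end{equation}

The quasimodes are the zeros of $M_{22}$. We represent them by their mirror images in the unit disk, $z_j=e^{i(\omega_j+i\gamma_j)\tau_0}$, which are the zeros of $M_{11}(z)=z^N\overline{M_{22}(1/\bar z)}$. Uniform absorption merely adds a constant $\gamma_a$ to all widths, so $\gamma_j$ will denote the part due to leakage. Let $R_n(z_1,\dots,z_n)$ be the mean density of ordered $n$-tuples of different modes. Our main result is that, for a sample closed on the left by a mirror, $a_0=1$, and for every $n$ and $\kappa$,
\begin{gather}
\lim_{N\to\infty}R_n=\det\left[K(z_i,z_j)\right]_{i,j=1}^n, \notag\\
K(z,w)=\frac{\kappa}{\pi}\sum_{m=1}^{\infty}\frac{m}{m+\kappa}\,(z\bar w)^{m-1}. \label{main}
\end{gather}
When both ends are open, the set of modes converges in distribution to the union of two independent sets, each obeying Eq.~(\ref{main}). To derive this, we first find the distribution of all modes of a finite sample. We then show that the influence of the mirror averages out, which leaves a purely determinantal interaction.

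For $a_0=1$, both columns of the product (\ref{M}) taken up to the $k$th scatterer equal $(u_k,v_k)^T$, where $u_0=v_0=1$ and
\begin{equation}
u_k=zu_{k-1}+a_kv_{k-1},\quad v_k=v_{k-1}+\bar a_kzu_{k-1}. \label{Szego}
\end{equation}
Thus $u_N=\prod_j(z-z_j)$, $v_N=\prod_j(1-\bar z_jz)$, and
\begin{equation}
r(z)=\prod_{j=1}^N\frac{z-z_j}{1-\bar z_jz}. \label{Blaschke}
\end{equation}
Equation (\ref{Szego}) is the Szeg\H{o} recursion with coefficients $-\bar a_k$, and we use three of its standard properties \cite{Simon}. (i) It maps the amplitudes $a_1,\dots,a_N$ one-to-one onto the unordered sets of $N$ points in the disk. (ii) The measure
\begin{equation}
d\mu_N=\frac{T_1\cdots T_N}{|u_N(e^{i\theta})|^2}\,\frac{d\theta}{2\pi} \label{mu}
\end{equation}
has unit mass. Its Fourier coefficients up to order $m$ are polynomials in $a_1,\dots,a_m$ and their conjugates, the same for all $N\ge m$. (iii) The first $m$ Taylor coefficients of $r$ depend only on $a_N,\dots,a_{N-m+1}$. Since $|r|\le1$, the Schwarz lemma shows that everything behind these $m$ scatterers changes $r(z)$ by at most $2|z|^m$. It is essential that $\mu_N$ and $r$ are controlled by opposite ends of the sample.

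We pass from the amplitudes to the modes $\mathbf z=\{z_j\}$ as in Ref.~\cite{KK}. The constant term of $u_k$ is $a_k$. Its other $k-1$ free coefficients follow from those of $u_{k-1}$ by the identity plus an antilinear map whose square is $|a_k|^2$. The real determinant of this step is $(1+|a_k|)^{k-1}(1-|a_k|)^{k-1}$, so that
\begin{equation*}
\prod_{i<j}|z_i-z_j|^2\prod_jd^2z_j=\prod_kT_k^{k-1}d^2a_k .
\end{equation*}
The same step mixes two polynomials of formal degree $k$ by a matrix of determinant $T_k$, which multiplies their resultant by $T_k^k$. As $v_{k-1}(0)=1$, induction gives $\prod_{i,j}(1-z_i\bar z_j)=\prod_kT_k^k$. Dividing the two relations, we obtain $\prod_kd^2a_k/T_k=C(\mathbf z)\prod_jd^2z_j$, where
\begin{equation}
C(\mathbf z)=\frac{\prod_{i<j}|z_i-z_j|^2}{\prod_{i,j}(1-z_i\bar z_j)}
=\det\left[\frac1{1-z_i\bar z_j}\right] \label{Cauchy}
\end{equation}
is the Cauchy determinant. What remains of the weight (\ref{p}) is a power of $\prod_kT_k$, and the normalization of $\mu_N$ expresses this product through the modes. The probability density of the unordered set of all $N$ modes is therefore
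\begin{gather}
P_N(\mathbf z)=\left(\frac{\kappa}{\pi}\right)^{N}C(\mathbf z)
\left[\int_0^{2\pi}g_{\mathbf z}(\theta)\,\frac{d\theta}{2\pi}\right]^{-\kappa}, \label{joint}\\
g_{\mathbf z}(\theta)=\prod_j|e^{i\theta}-z_j|^{-2}. \notag
\end{gather}
This expression is exact at any ratio $L/l_{loc}$.

Let us now divide the modes into a group $\mathbf z$ of $n$ modes and the remainder $\mathbf w$. By property (i), $\mathbf w$ is the spectrum of a sample of $N-n$ cells, with its own reflection amplitude $r_{\mathbf w}$ and measure $\mu_{N-n}$. Equations (\ref{Blaschke})--(\ref{joint}) give
\begin{multline}
P_N(\mathbf z,\mathbf w)=\left(\frac{\kappa}{\pi}\right)^{n}C(\mathbf z)
\prod_{j=1}^n|r_{\mathbf w}(z_j)|^2\\
\times Y_{N-n}\,P_{N-n}(\mathbf w), \label{split}
\end{multline}
where $Y_m=\left(\int g_{\mathbf z}\,d\mu_m\right)^{-\kappa}$. For $\mathbf z$ in a compact part of the disk, $g_{\mathbf z}$ is bounded above and away from zero, and its Fourier series converges uniformly. By property (ii), $Y_m$ is then bounded and tends to a limit $Y_\infty$, uniformly in the amplitudes. The key property of the ensemble (\ref{p}) is that, for every $\mathbf z$,
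\begin{equation}
\langle Y_m\rangle\le\langle Y_\infty\rangle=1 . \label{Y}
\end{equation}

To prove the inequality, note that $d\mu_{m+1}/d\mu_m=T_{m+1}/|zu_m/v_m+a_{m+1}|^2$ with $|zu_m/v_m|=1$. This is a Poisson kernel, whose average over the phase of $a_{m+1}$ is unity. Since $x^{-\kappa}$ is convex, $\langle Y_m\rangle$ cannot decrease with $m$.

To prove the equality, we use a theorem of Killip and Nenciu \cite{KN}. Let $a_1,\dots,a_J$ be independent, with $a_J$ uniform on the unit circle and the other $a_k$ distributed as in Eq.~(\ref{p}) with $\kappa$ replaced by $\kappa(1-k/J)$. The theorem states that the corresponding measure consists of $J$ atoms. Their masses $p_j$ have density proportional to $\prod_jp_j^{\kappa/J-1}$ on the simplex $\sum_jp_j=1$. Their positions are independent of the masses and have density proportional to $\mathcal V=\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^{2\kappa/J}$. The average over the masses is the Feynman parameter integral,
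\begin{equation}
\Big\langle\Big[\sum_jp_jg_{\mathbf z}(\theta_j)\Big]^{-\kappa}\Big\rangle_{p}
=\exp\Big[-\frac{\kappa}{J}\sum_j\ln g_{\mathbf z}(\theta_j)\Big]. \label{Feynman}
\end{equation}
Because $|z_j|<1$, we have $\int\ln g_{\mathbf z}\,d\theta=0$. For independent uniform angles, a fixed deviation of the exponent from zero would thus have a probability exponentially small in $J$. The actual density of the angles exceeds the uniform one by at most a factor $J^\kappa$. Indeed, $\mathcal V\le J^\kappa$ by Hadamard's inequality, while the uniform average of $\mathcal V$ is at least unity by Jensen's inequality. The mean of the bounded quantity (\ref{Feynman}) therefore tends to unity as $J\to\infty$. In the same limit any fixed number of amplitudes acquire the distribution (\ref{p}), so by property (ii) this mean also tends to $\langle Y_\infty\rangle$. This proves Eq.~(\ref{Y}) \cite{NoteD}.

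Integrating Eq.~(\ref{split}) over $\mathbf w$ and using $|r|\le1$, we find at any length
\begin{align}
R_n&=\left(\frac{\kappa}{\pi}\right)^{n}C(\mathbf z)
\Big\langle Y_{N-n}\prod_{j=1}^n|r(z_j)|^2\Big\rangle_{N-n} \notag\\
&\le\left(\frac{\kappa}{\pi}\right)^{n}C(\mathbf z). \label{Rn}
\end{align}
Now let the sample grow by insertion of scatterers next to the mirror. By property (iii), $r$ converges uniformly on compact parts of the disk. The limit is nonzero at $z=0$ with probability one, so the zeros also converge, by the Hurwitz theorem. The bound (\ref{Rn}) controls all moments of their number in a compact region, and excludes zeros on any given circle $|z|=\rho<1$.

Let $b_\rho(z)$ be $|r(z)|$ with those factors of Eq.~(\ref{Blaschke}) removed for which $|z_j|<\rho$. The bound on $R_1$ gives
\begin{equation*}
\langle1-b_\rho^2(0)\rangle\le\Big\langle\sum_{|z_j|\ge\rho}(1-|z_j|^2)\Big\rangle\le\kappa(1-\rho^2),
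\end{equation*}
and the resulting estimate of $b_\rho(0)$ survives as $N\to\infty$. The function $b_\rho$ increases with $\rho$ and is the modulus of an analytic function bounded by unity. Hence, with probability one, $b_\rho\to1$ as $\rho\to1$ at the origin and, by the Schwarz--Pick lemma, throughout the disk.

Consider the probability density that the modes in $|z|<\rho$ are exactly $z_1,\dots,z_n$, weighted with an arbitrary bounded continuous functional $\Phi(b_\rho)$. According to Eq.~(\ref{split}), it equals
\begin{equation}
\left(\frac{\kappa}{\pi}\right)^{n}C(\mathbf z)
\Big\langle Y_{N-n}\,\chi_\rho\,\Phi(|r|)\prod_{j=1}^n|r(z_j)|^2\Big\rangle_{N-n}, \label{Janossy}
\end{equation}
where $\chi_\rho=1$ if $r$ has no zeros in $|z|<\rho$, and $\chi_\rho=0$ otherwise. All factors in the average are bounded. As $N\to\infty$, we may evaluate $Y$ from the third of the sample next to the mirror, and the other factors from the third next to the open end, with errors that vanish in the mean. These two parts are independent, so $Y$ is replaced by $\langle Y_\infty\rangle=1$. The remaining average refers to a semi-infinite sample for every $n$. Since $\Phi$ is arbitrary, the probability density of the inner modes at given $b_\rho$ is proportional to $\det[\mathcal L(z_i,z_j)]$, with a factor independent of $n$, where
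\begin{equation*}
\mathcal L(z,w)=\frac{\kappa}{\pi}\,\frac{b_\rho(z)\,b_\rho(w)}{1-z\bar w},\qquad |z|,|w|<\rho .
\end{equation*}

For any distribution of this form with a positive trace-class $\mathcal L$, the correlation functions are determinants of the kernel $\mathcal L(1+\mathcal L)^{-1}$ \cite{Macchi}. Expanding $(1-z\bar w)^{-1}$ in powers, we write this kernel as
\begin{gather}
\frac{\kappa}{\pi}\,b_\rho(z)b_\rho(w)\sum_{m,l\ge0}z^m\big[(1+\hat A)^{-1}\big]_{ml}\,\bar w^{l}, \label{Krho}\\
A_{ml}=\frac{\kappa}{\pi}\int_{|z|<\rho}b_\rho^2(z)\,\bar z^mz^l\,d^2z . \notag
\end{gather}
As $\rho\to1$, the positive operator $\hat A$ increases, and thus converges strongly, to the diagonal matrix with entries $\kappa/(m+1)$. The kernel (\ref{Krho}) then tends to the nonrandom kernel $K$. It is bounded by $(\kappa/\pi)[(1-|z|^2)(1-|w|^2)]^{-1/2}$, so the limit commutes with averaging over $b_\rho$. The limiting set of modes thus has the correlation functions $\det K$. The factorization used in Eq.~(\ref{Janossy}) also shows that the functions (\ref{Rn}) converge locally uniformly. This completes the proof of Eq.~(\ref{main}) \cite{NoteL} and gives in addition
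\begin{equation}
\Lambda_n\equiv\Big\langle\prod_{j=1}^n|r(z_j)|^2\Big\rangle_\infty
=\frac{\det[K(z_i,z_j)]}{(\kappa/\pi)^n\,C(\mathbf z)} . \label{Lambda}
\end{equation}
At $z_j=e^{i(\omega_j+i\gamma_a)\tau_0}$ this is the $n$-frequency correlation function of the reflectance of an absorbing sample, which can be measured without locating the modes.

When both ends are open, as in the experiment \cite{Bliokh}, the identity $\det\hat M=z^N\prod_kT_k$ yields
\begin{equation*}
\frac{M_{11}}{M_{22}}=-rr'+z^N\,\frac{\prod_kT_k}{M_{22}^2}.
\end{equation*}
The last fraction has modulus $T\le1$ on the unit circle, so the last term does not exceed $|z|^N$ inside it. Transposition of Eq.~(\ref{M}) shows that $-r'$ is built like $r$, from the $\bar a_k$ in reverse order. By property (iii), $r$ and $-r'$ tend to independent copies of the semi-infinite reflection amplitude. The Hurwitz theorem then gives the two independent sets of modes stated above, one for each end.

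The statistics of the widths provide an independent check. The kernel $K$ has eigenfunctions $z^{m-1}$, which are orthogonal with any radial weight, and eigenvalues $\kappa/(m+\kappa)$. It follows \cite{HKPV} that the widths are distributed as independent exponential variables with means $1/(2m\tau_0)$, $m=1,2,\dots$, of which the $m$th is retained with probability $\kappa/(m+\kappa)$. Hence, for $t>0$,
\begin{equation*}
\Big\langle\prod_j|z_j|^{2t}\Big\rangle=\prod_{m=1}^\infty\frac{m(m+\kappa+t)}{(m+\kappa)(m+t)}=\kappa B(t+1,\kappa),
\end{equation*}
where $B$ is the beta function. On the other hand, $\prod_j|z_j|=|r(0)|=|a_N|$, and Eq.~(\ref{p}) gives exactly these moments.

We turn to weak scattering, $\kappa\to\infty$ at fixed $\tau$. Since $d^2z=\tau_0^2|z|^2d\omega\,d\gamma$, the sum in Eq.~(\ref{main}) becomes an integral over $x=m/\kappa$. Per unit frequencies and widths we obtain
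\begin{gather}
R_n=\det\Big[\frac{\tau^2}{\pi}F(s_{ij}\tau)\Big],\quad
s_{ij}=\gamma_i+\gamma_j-i(\omega_i-\omega_j), \notag\\
F(y)=\int_0^\infty\frac{x\,e^{-xy}}{1+x}\,dx=\frac1y-e^yE_1(y), \label{univ}
\end{gather}
where $E_1$ is the exponential integral. Likewise, $\Lambda_n=\det[F(s_{ij}\tau)]/\det[1/(s_{ij}\tau)]$.

This limit does not depend on the choice (\ref{p}). Take any independent, identically distributed amplitudes with uniform phases, such that $\kappa\langle|a|^2\rangle\to1$ and $\kappa\langle|a|^4\rangle\to0$. By the diffusion approximation for Markov chains \cite{EK}, the transfer matrix of $x\kappa$ cells converges in distribution, jointly at any finite set of complex frequencies, to the solution of the It\^o equation
\begin{equation*}
d\hat M=\begin{pmatrix}i\omega\tau\,dx&d\xi\\ d\bar\xi&0\end{pmatrix}\hat M,
\quad\langle|d\xi|^2\rangle=dx,\quad\langle d\xi^2\rangle=0 .
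\end{equation*}
This is the usual coupled-wave equation of a weakly disordered guide. The rest of the sample changes $r$ by at most $2e^{-x\tau\,\mathrm{Im}\,\omega}$, so the limiting distribution of $r$ is the same for all such media. Since $|r|\le1$, Montel's theorem extends the convergence to $r$ as an analytic function. The limit is almost surely not identically zero, because $|r|^2/(1-|r|^2)$ has an exponential distribution at $\mathrm{Im}\,\omega>0$ (see, e.g., \cite{Fyodorov}). The zeros therefore converge as well, and Eq.~(\ref{univ}) is universal. For a white-noise potential of strength $D$ at wave number $k$ one has $\tau=4k/D$, and $R_1$ coincides with the density of Ref.~\cite{FM}, including the prefactor.

The law of repulsion of two modes leaking through the same end is the case $n=2$:
\begin{equation}
\frac{R_2(1,2)}{R_1(1)R_1(2)}=1-\frac{|F(s_{12}\tau)|^2}{F(2\gamma_1\tau)F(2\gamma_2\tau)} . \label{pair}
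\end{equation}
Since $F\simeq1/y$ at small $y$ and $F\simeq1/y^2$ at large $y$, its limiting forms are
\begin{equation}
1-\left[\frac{4\gamma_1\gamma_2}{(\omega_1-\omega_2)^2+(\gamma_1+\gamma_2)^2}\right]^{\sigma}, \label{limits}
\end{equation}
with $\sigma=1$ for $\gamma_{1,2}\tau\ll1$ and $\sigma=2$ for $\gamma_{1,2}\tau\gg1$. Modes of equal width repel completely, however long they live, and the range of the repulsion is the width itself. Modes of very different widths are almost uncorrelated and can have the same frequency. At spacings much larger than the widths the correlation disappears, in agreement with Ref.~\cite{Poisson}. If the modes of the two ends of a long sample are pooled, the subtracted term in Eq.~(\ref{pair}) is halved.

To connect these results with the resonator model \cite{Bliokh}, consider a chain of $n$ resonators with frequencies $\epsilon_j$ and couplings $q_j>0$, of which the first leaks at a rate $\Gamma>0$. Its modes are the eigenvalues of the symmetric tridiagonal matrix with diagonal $(\epsilon_1-i\Gamma,\epsilon_2,\dots,\epsilon_n)$ and off-diagonal elements $q_j/2$. In the units of Ref.~\cite{Bliokh}, the coupling coefficients are $q_j/\omega_0$ and the leakage part of $Q_1^{-1}$ is $2\Gamma/\omega_0$, where $\omega_0$ is the central frequency. Any $n$ points of the lower half-plane form the spectrum of exactly one such matrix \cite{Jacobi}. Each group of $n$ quasimodes thus defines a unique equivalent chain, and we can ask how its parameters are distributed.

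The characteristic polynomial of the chain is $h_1+i\Gamma h_2$, where $h_j=(\omega-\epsilon_j)h_{j+1}-c_jh_{j+2}$, $c_j=q_j^2/4$, $h_{n+1}=1$, and $h_{n+2}=0$. Following this recursion step by step, as we did for Eq.~(\ref{Szego}), gives the Jacobian $\Gamma^{n-1}\prod_jc_j^{n-1-j}$ from $(\epsilon,c,\Gamma)$ to the coefficients of the polynomial. It also gives the resultant of the polynomial and its conjugate, $\prod_{i,j}s_{ij}=(2\Gamma)^n\prod_jc_j^{n-j}$. Their ratio converts the measure $\det[1/s_{ij}]\prod_jd\omega_jd\gamma_j$ to the chain variables. By Eq.~(\ref{univ}), the mean number of groups is
\begin{equation}
d\mathcal N_n=\Lambda_n\left(\frac{\tau}{\pi}\right)^n\frac{d\Gamma}{2\Gamma}
\prod_{j=1}^nd\epsilon_j\prod_{j=1}^{n-1}\frac{dq_j}{q_j}. \label{chain}
\end{equation}
The factor $\Lambda_n$ is the mean of a product of numbers between zero and one. Therefore $1-\Lambda_n\le\sum_jy_je^{y_j}E_1(y_j)$, where $y_j=2\gamma_j\tau$. Using $e^yE_1(y)<\ln(1+1/y)$, the concavity of $y\ln(1+1/y)$, and $\sum_j\gamma_j=\Gamma$, we get
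\begin{equation}
0\le1-\Lambda_n\le2\Gamma\tau\ln\Big(1+\frac{n}{2\Gamma\tau}\Big). \label{error}
\end{equation}
In Ref.~\cite{Bliokh} it was assumed that $\Gamma\propto e^{-2X_1/l_{loc}}$ and $q_j\propto e^{-(X_{j+1}-X_j)/l_{loc}}$, where $X_j$ are the depths of the localization centers. In these variables Eq.~(\ref{chain}) reads $d\mathcal N_n=\Lambda_n\prod_jd\epsilon_j\,dX_j/(\pi v_g)$. Thus the exponential ansatz, with independent centers distributed with the density of states $1/(\pi v_g)$, reproduces the true density of groups of $n$ modes up to the relative error (\ref{error}). For leaky modes it overestimates this density by the known factor $1/\Lambda_n$.

For two modes with detuning $\Delta=\epsilon_1-\epsilon_2$, the complex splitting is $\sqrt{(\Delta-i\Gamma)^2+q^2}$. At resonance, $\Delta=0$, it equals $G=\sqrt{q^2-\Gamma^2}$. If $q>\Gamma$, the modes anti-cross: their widths are equal and their frequencies differ by $G$. If $q<\Gamma$, they cross with widths that differ by $|G|$. Since $|dq/q|=|G|\,d|G|/(\Gamma^2+G^2)$, Eq.~(\ref{chain}) gives the density of resonant pairs of either kind,
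\begin{multline}
\frac{d\mathcal N_2}{d\epsilon\,d\Delta\,d\Gamma\,d|G|}\bigg|_{\Delta=0}=\frac{\tau^4\Gamma}{2\pi^2|G|}\\
\times\left|F^2(\Gamma\tau)-F(\Gamma\tau+iG\tau)F(\Gamma\tau-iG\tau)\right| . \label{gap}
\end{multline}
Here $\epsilon$ is the mean frequency, and $G$ is real for anti-crossings and imaginary for crossings. The density vanishes linearly on both sides of the exceptional point $G=0$. For $\Gamma\tau\ll1$ it reduces to $\tau^2|G|/[2\pi^2\Gamma(\Gamma^2+G^2)]$, so at a given leakage the density of anti-crossings peaks at the gap $G=\Gamma$. The gap calculated in Ref.~\cite{Bliokh} is the distance between the minima of the resonant denominator at real frequencies. For an anti-crossing it equals $\mathrm{Re}\sqrt{G^2-(\Gamma+2\gamma_a)^2}$, so its statistics also follow from Eq.~(\ref{gap}) \cite{NoteS}.

In conclusion, we have obtained all correlation functions of the frequencies and widths of quasimodes in a long 1D random sample. They are determinants of a single kernel, which is exact at any scattering strength for the ensemble (\ref{p}) and is universal for weak scattering. The time $l_{loc}/v_g$ alone then fixes the level repulsion, the statistics of coupling and leakage, and the densities of crossings and anti-crossings. The limit of a long sample is taken at fixed widths. Modes whose widths are exponentially small in $L/l_{loc}$ feel both ends; they are described by Eq.~(\ref{joint}) when one end is closed, and are not treated here when both are open.

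\begin{thebibliography}{99}
\bibitem{NoteS} Equation (\ref{gap}) counts pairs per unit detuning in an ensemble of configurations. A count of events along a sweep of the air gap would also weight each pair by the rate at which its detuning changes, which we have not calculated.
\end{thebibliography}

\end{document}
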